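\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\FF}{\mathcal{F}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{ques}[defn]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:orders}}
\newtheorem*{introC}{Theorem~\ref{thm:supercompact}}

\begin{document}

\title{Determinacy and comparison of measures on $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

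\begin{abstract}
Starting from a hod pair with a measurable limit of Woodin cardinals, we construct a model of $\ZF+\DC+\AD_{\RR}$ in which $\Theta$ carries $\Theta$ many normal measures that are pairwise incomparable in the Lipschitz order and have the same Ketonen rank. Thus $\AD$ implies neither Ultrafilter Determinacy nor that the Ketonen order is almost linear. This answers two questions of Goldberg. In the same model, the theorems of Kunen and Woodin on the definability and uniqueness of measures below $\Theta$ both fail at $\Theta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the Axiom of Determinacy ($\AD$) makes measures on ordinals canonical. By a measure we mean a countably complete ultrafilter.

In $\ZFC$, measures need not be canonical at all: Kunen and Paris~\cite{KP} showed that forcing can split one normal measure into many. Under determinacy the picture is different, at least below $\Theta$, the least nonzero ordinal onto which $\RR$ cannot be mapped. Kunen proved that every measure on an ordinal below $\Theta$ is ordinal definable (see \cite[28.21]{Kanamori}). Woodin~\cite{Woodin} proved that there is just one normal fine measure on $\wp_{\omega_1}(\gamma)$ when $\gamma$ lies below a Suslin cardinal. Under $\AD^++\AD_{\RR}$ this covers every $\gamma<\Theta$.

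Goldberg~\cite{UAbook} isolated a general comparison principle for measures, the Ultrapower Axiom ($\UA$). It is equivalent to the linearity of the Ketonen order. It implies \emph{Ultrafilter Determinacy}, which is the linearity of the Lipschitz order on measures. Goldberg asked whether $\AD$ implies Ultrafilter Determinacy \cite[Section~6]{Seed}. He also showed that large cardinals beyond choice make the Ketonen order \emph{almost} linear, in the sense that its levels are small, and left open whether an analogous statement follows from $\AD$ \cite[Introduction]{Choiceless}.

The recent results in this area are positive. Goldberg~\cite{Slides} has announced derivations of $\UA$ in the context of determinacy. Under $\AD^++V=L(\wp(\RR))$, Woodin proved $\UA$ in $\HOD$, and Goldberg and Sargsyan~\cite{GS} extended this to $\HOD_s$ for every countable sequence $s$ of ordinals. They also studied Nairian models, which are models of determinacy with many measures at and above $\Theta$. They proved that these models satisfy $\UA$, and that in them every $\wp_{\omega_1}(X)$ carries a unique normal fine measure.

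We show that these global conclusions do not follow from determinacy, and that they can fail already at $\Theta$. Our hypothesis is the following.

\begin{itemize}
\item[(H)] $\ZF+\AD^+$ holds, and there is a least branch hod pair $(P,\Sigma)$ with scope $\HC$ such that $P$ satisfies $\ZFC$ and has a measurable limit of Woodin cardinals.
\end{itemize}

The hod pairs used in \cite{BLS} are considerably larger than this, and their existence is consistent relative to a Woodin limit of Woodin cardinals by work of Sargsyan (see \cite[Section~1]{BLS}).

\begin{introA}
Assume (H). Then there is a transitive model $N\supseteq\RR$ of $\ZF+\DC+\AD^++\AD_{\RR}+{}$``$\Theta$ is regular'' in which there is a sequence $(W_\eta\mid\eta<\Theta)$ with the following properties.
\begin{enumerate}
\item The $W_\eta$ are distinct normal $\RR$-complete measures on $\Theta$, and they concentrate on ordinals of cofinality $\omega$.
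\item For all $\xi,\eta<\Theta$, the pairs $(W_\xi,W_\eta)$ and $(W_\eta,W_\xi)$ satisfy the same formulas with ordinal parameters.
\end{enumerate}
\end{introA}

By (2), no definable order can compare two of these measures. This gives negative answers to both of Goldberg's questions:

\begin{introB}
In the model $N$, the measures $W_\eta$ are pairwise incomparable in the Lipschitz order, they all have the same Ketonen rank, and none of them is ordinal definable. In particular, Ultrafilter Determinacy and $\UA$ fail, and a level of the Ketonen order on $\Theta$ has at least $\Theta$ elements.
\end{introB}

The uniqueness of normal fine measures breaks down at the same place:

\begin{introC}
In the model $N$, each of $\wp_{\omega_1}(\wp(\RR))$ and $\wp_{\omega_1}(\Theta)$ carries at least $\Theta$ many normal fine measures.
\end{introC}

So the bound $\Theta$ is optimal in the theorems of Kunen and Woodin. We stress that Goldberg's questions are answered as they are stated, for measures on arbitrary ordinals. Our results do not bear on their restrictions to ordinals below $\Theta$, and $N$ does not satisfy $V=L(\wp(\RR))$.

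Here is the difficulty at $\Theta$. The usual forcings that split a measure on $\kappa$ add bounded subsets of $\kappa$. By the Coding Lemma, however, an extension of a model of $\AD$ which has the same reals and still satisfies $\AD$ has no new bounded subsets of $\Theta$. We therefore force over the countable model $P$, and transport the generic filter to a direct limit of iterates of $P$. The transported filter lies in the universe where $\AD$ holds, and the main task is to show that it does not define too much.

We use several existing techniques. Forcing with nonstationary support was used to control normal measures by Friedman and Magidor~\cite{FM}, and our poset is a form of Kaplan's splitting forcing \cite{Kaplan,AKP}. Evaluating statements about a direct limit by genericity iterations is the method of the $\HOD$ analysis \cite{SW,Steel}, and our use of it is close to Sargsyan's in \cite{CCM}. The passage from measures on $\Theta$ to measures on $\wp_{\omega_1}(\wp(\RR))$ appears in Trang~\cite{Trang}.

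\section{Basic definitions, facts, and lemmas}\label{sec:basic}

Our references are \cite{Kanamori,Larson} for determinacy and \cite{Steel} for hod pairs. A measure is \emph{$\RR$-complete} if it is closed under intersections indexed by $\RR$. A measure on an ordinal is \emph{normal} if it contains the final segments and every regressive function is constant on a set in the measure. A fine measure on $\wp_{\omega_1}(X)$ is \emph{normal} if it is closed under diagonal intersections indexed by $X$.

\begin{defn}
Let $U$ and $W$ be measures on an ordinal $\delta$.
\begin{enumerate}
\item In the \emph{Ketonen order}, $U<_kW$ holds if there are measures $U_\alpha$ on $\alpha$, for $W$-almost all $\alpha$, such that $X\in U\iff\{\alpha\mid X\cap\alpha\in U_\alpha\}\in W$ for all $X\subseteq\delta$.
\item A map $f\colon\wp(\delta)\to\wp(\delta)$ is a \emph{contraction} if whether $\alpha\in f(X)$ depends only on $X\cap\alpha$. In the \emph{Lipschitz order}, $U<_LW$ holds if $U=f^{-1}[W]$ for some contraction $f$.
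\end{enumerate}
\end{defn}

In $\ZF+\DC$ the Ketonen order is wellfounded, and its linearity is equivalent to $\UA$ (see \cite[Section~3.1]{GS}). Ultrafilter Determinacy requires in particular that any two distinct uniform measures on the same ordinal be $<_L$-comparable.

\begin{lem}[$\ZF$]\label{lem:orders}
The relation $<_L$ is a strict partial order extending $<_k$.
\end{lem}

\begin{proof}
The map $X\mapsto\{\alpha\mid X\cap\alpha\in U_\alpha\}$ is a contraction, and contractions are closed under composition. For any contraction $f$, the recursion $\alpha\in X\iff\alpha\notin f(X\cap\alpha)$ defines a set with $f(X)=\delta\setminus X$. Hence $U<_LU$ is impossible.
\end{proof}

The next two theorems are needed in Sections~\ref{sec:model} and~\ref{sec:supercompact}, respectively.

\begin{thm}[Woodin]\label{thm:ADplus}
Assume $\ZF+\AD^+$.
\begin{enumerate}
\item Every transitive model of $\ZF$ containing all the reals satisfies $\AD^+$.
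\item If $V=L(\wp(\RR))$ and $\AD_{\RR}$ fails, then $V=L(T,\RR)$ for some set $T$ of ordinals.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Larson}, and \cite[Theorem~2.9]{IT} for (2) in this form.
\end{proof}

\begin{thm}[Solovay]\label{thm:Solovay}
Under $\ZF+\AD_{\RR}$, there is a normal fine measure on $\wp_{\omega_1}(\RR)$.
\end{thm}

\begin{proof}
See \cite{Solovay}.
\end{proof}

We next describe the splitting forcing. Its basic properties are known, but we prove them in the form we need.

\begin{defn}[$\ZFC$]\label{def:K}
Let $\theta$ be a measurable limit of Woodin cardinals, and let $I$ be the set of inaccessible limits of Woodin cardinals below $\theta$. The poset $\KK$ consists of the functions $p$ such that
\begin{enumerate}
\item $\dom(p)\subseteq I$ and $p(\alpha)<\alpha$ for all $\alpha\in\dom(p)$, and
\item $\dom(p)\cap\beta$ is nonstationary in $\beta$ for all $\beta\in I\cup\{\theta\}$.
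\end{enumerate}
It is ordered by reverse inclusion. For infinite $\nu<\theta$, splitting the domain gives $\KK\cong\KK_{\le\nu}\times\KK_{>\nu}$. A condition $q\in\KK_{>\nu}$ \emph{reduces} a dense open set $D\subseteq\KK$ if $\{r\in\KK_{\le\nu}\mid r\cup q\in D\}$ is dense in $\KK_{\le\nu}$.
\end{defn}

\begin{lem}[$\ZFC$]\label{lem:reduce}
Given at most $|\nu|$ dense open subsets of $\KK$, the conditions that reduce all of them form a dense open subset of $\KK_{>\nu}$.
\end{lem}

\begin{proof}
We have $|\KK_{\le\nu}|\le2^{|\nu|}$. Also, $\KK_{>\nu}$ is closed under unions of descending sequences of length at most $2^{|\nu|}$, since the elements of $I\cup\{\theta\}$ above $\nu$ are inaccessible. So we can run through all pairs $(r,D)$, each time extending $q$ so that $r'\cup q\in D$ for some $r'\le r$.
\end{proof}

\begin{lem}[$\ZFC$]\label{lem:split}
Let $U$ be a normal measure on $\theta$, let $G\subseteq\KK$ be generic, and let $F=\bigcup G$. Then for each $\eta<\theta$, the sets $B\cap F^{-1}\{\eta\}$ with $B\in U$ generate a normal measure on $\theta$ in $V[G]$.
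\end{lem}

\begin{proof}
Let $(D_\alpha\mid\alpha<\theta)$ be dense open sets. We first show that for densely many $q$ there is a club of $\alpha<\theta$ such that $q\upharpoonright(\alpha,\theta)$ reduces $D_\alpha$.

Given $p_0$, we build a descending sequence $(p_\zeta\mid\zeta\le\theta)$ and a continuous increasing sequence $(\alpha_\zeta\mid\zeta\le\theta)$ of infinite ordinals. For each $\zeta<\theta$ we also fix a club $C_\zeta\subseteq\theta$ disjoint from $\dom(p_\zeta)$. Take $\alpha_0\in C_0$. At a successor step, extend $p_\zeta$ only above $\alpha_\zeta$, so that $p_{\zeta+1}\upharpoonright(\alpha_\zeta,\theta)$ reduces $D_{\alpha_\zeta}$. Then pick $\alpha_{\zeta+1}>\alpha_\zeta$ in $\bigcap_{\xi\le\zeta+1}C_\xi$. At limits take unions. No $\alpha_\xi$ ever enters a domain.

To see that $p_\zeta$ is a condition for limit $\zeta$, let $\beta\in I\cup\{\theta\}$. If $\beta<\alpha_\zeta$, then $\dom(p_\zeta)\cap\beta$ was fixed at an earlier step. If $\beta=\alpha_\zeta$, it misses the club $\{\alpha_\xi\mid\xi<\zeta\}$. If $\beta>\alpha_\zeta$, it is a union of fewer than $\beta$ nonstationary sets. Thus $q=p_\theta$ is as required.

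Let $j$ be the ultrapower map by $U$. For $p\in\KK$ we have $j(p)\upharpoonright\theta=p$ and $\theta\in j(I)\setminus\dom(j(p))$. So $p^*=j(p)\cup\{(\theta,\eta)\}$ is a condition. Each dense open subset of $j(\KK)$ in the ultrapower has the form $D=j(\vec D)(\theta)$. By the above, there is $q\in G$ such that $j(q)\upharpoonright(\theta,j(\theta))$ reduces $D$. By genericity, there is $p\le q$ in $G$ with
\[
p\cup\{(\theta,\eta)\}\cup j(q)\upharpoonright(\theta,j(\theta))\in D,
\]
and hence $p^*\in D$. So $\{p^*\mid p\in G\}$ generates a generic filter, and $j$ lifts to $V[G]$.

The normal measure derived from the lift extends $U$ and contains $F^{-1}\{\eta\}$. If it contains $\dot X^G$, then $p^*\Vdash\theta\in j(\dot X)$ for some $p\in G$. Then $B=\{\alpha\mid p\cup\{(\alpha,\eta)\}\Vdash\alpha\in\dot X\}$ is in $U$, and $B\cap F^{-1}\{\eta\}\subseteq\dot X^G$.
\end{proof}

We now list the facts on hod pairs used in Section~\ref{sec:model}. Assume $\AD^+$, and let $(P,\Sigma)$ be a least branch hod pair with scope $\HC$ such that $P$ is a countable model of $\ZFC$. An \emph{iterate} is the last model of a finite stack of countable normal trees which follows the strategy and whose main branch does not drop. Woodinness in a premouse is always witnessed by extenders on its sequence. We identify a strategy with the set of reals coding it.

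\begin{thm}[Steel; Siskind and Steel]\label{thm:hod}
Let $Q$ be an iterate of $P$.
\begin{enumerate}
\item The tail strategy $\Sigma_Q$ and the iteration map $i_{PQ}$ do not depend on the stack leading to $Q$, and $Q$ is reached by a single normal tree.
\item The strategy $\Sigma$ is the pullback of $\Sigma_Q$ under $i_{PQ}$.
\item Any two iterates of $P$ have a common iterate, and the direct limit of all iterates of $P$ is wellfounded.
\item The pair $(Q,\Sigma_Q)$ is a hod pair. So is $(Q|\delta,\Sigma_{Q|\delta})$ for $\delta$ inaccessible in $Q$, where $\Sigma_{Q|\delta}$ is given by the action of $\Sigma_Q$ on stacks based on $Q|\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Chapter~9]{Steel} and \cite{SS}.
\end{proof}

\begin{thm}[Generic interpretability; Steel]\label{thm:interpret}
Let $\theta$ be a limit of Woodin cardinals in $P$. There is $\tau\in P$ with the following property. Suppose $Q$ is an iterate of $P$, $\nu<i_{PQ}(\theta)$, and $g\subseteq\Col(\omega,\nu)$ is generic over $Q$. Then $i_{PQ}(\tau)(\nu)$ is a name whose value under $g$ is the restriction of $\Sigma_Q$ to the stacks in $\HC^{Q[g]}$ on initial segments of $Q|i_{PQ}(\theta)$.
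\end{thm}

\begin{proof}
See \cite[Section~11.1]{Steel}.
\end{proof}

\begin{thm}[Genericity iteration; Woodin]\label{thm:genit}
Let $\delta$ be Woodin in an iterate $Q$ of $P$, let $\nu<\delta$, and let $h$ be generic over $Q$ for a poset in $Q|\nu$. For every real $x$ there is an iterate $R$ of $Q$, by a tree based on $Q|\delta$ with all critical points above $\nu$, such that $x$ lies in a $\Col(\omega,i_{QR}(\delta))$-generic extension of $R[h]$.
\end{thm}

\begin{proof}
See \cite[Section~7.2]{Outline}.
\end{proof}

From now on we assume (H) and fix $(P,\Sigma)$ as in (H). For an iterate $Q$ of $P$, let $\theta^Q$ be the \emph{least} measurable limit of Woodin cardinals of $Q$. Let $I^Q$ and $\KK^Q$ be as in Definition~\ref{def:K} for $\theta^Q$. A Woodin cardinal has stationarily many measurable cardinals below it. Hence no Woodin cardinal $\delta<\theta^Q$ is a limit of Woodin cardinals, and $I^Q$ is bounded below each such $\delta$.

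\begin{defn}
An iterate $R$ of $Q$ is a \emph{local iterate} if it is reached by a stack based on $Q|\delta$ for some Woodin cardinal $\delta<\theta^Q$.
\end{defn}

\begin{lem}\label{lem:local}
Let $Q$ be an iterate of $P$, let $R$ be a local iterate of $Q$, and let $i=i_{QR}$.
\begin{enumerate}
\item The map $i$ is a composition, with direct limits at limit stages, of ultrapower maps by short extenders whose critical points are not limits of Woodin cardinals. It is continuous at every point of $I^Q\cup\{\theta^Q\}$. Every element of $R$ has the form $i(f)(\alpha)$, where $\dom(f)$ is an ordinal below $\theta^Q$.
\item A local iterate of $R$ is a local iterate of $Q$. Any two local iterates of $Q$ have a common local iterate.
\item Let $\delta<\theta^Q$ be Woodin in $Q$. Then $(R|i(\delta),\Sigma_{R|i(\delta)})$ is an iterate of $(Q|\delta,\Sigma_{Q|\delta})$, with iteration map $i\upharpoonright(Q|\delta)$. Each of the two strategies is projective in the other, and they are equal if $i$ is the identity on $\delta+1$.
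\end{enumerate}
\end{lem}

\begin{proof}
For (1), a critical point on the main branch is measurable in the model to which the extender is applied, because the extender is close to that model. It also lies below the image of $\theta^Q$. So it is not a limit of Woodin cardinals. An ultrapower map by a short extender is continuous at every regular cardinal other than its critical point. Finally, if the stack is based on $Q|\delta$, then $R$ is the ultrapower of $Q$ by the long extender derived from $i\upharpoonright(Q|\delta)$.

The first part of (2) follows from continuity at $\theta^Q$. For the second, let $R_0$ and $R_1$ come from stacks based on the same $Q|\delta$. The two corresponding iterates of $Q|\delta$ have a common iterate $K$. Apply the stacks leading to $K$ to $R_0$ and $R_1$. Both results are the ultrapower of $Q$ by the extender derived from the unique iteration map from $Q|\delta$ to $K$. So they are equal.

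For (3), no extender on the sequence of $Q$ overlaps $\delta$, since its critical point would be a measurable limit of Woodin cardinals. So the normal tree from $Q$ to $R$ consists of a tree based on $Q|\delta$, followed by a tree above the image of $\delta$. By Theorem~\ref{thm:hod}(2), the second tree changes neither the model nor the strategy up to that image. Now $\Sigma_{R|i(\delta)}$ is a tail of $\Sigma_{Q|\delta}$, and $\Sigma_{Q|\delta}$ is a pullback of $\Sigma_{R|i(\delta)}$. This gives the last assertion.
\end{proof}

\section{On a generic extension of a direct limit}\label{sec:model}

This section defines the model $N$ and determines its definable subsets of $\Theta$.

Let $\FF$ be the directed system of local iterates of $P$. Let $M$ be its direct limit, with maps $\pi_Q\colon Q\to M$. It embeds into the direct limit of all iterates of $P$, so we may take $M$ to be transitive. Let $\Omega$ be its height and let $\lambda=\pi_P(\theta^P)$. By Lemma~\ref{lem:local}, the following hold for every $Q\in\FF$.

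\begin{itemize}
\item[(M1)] The set $\pi_Q[\theta^Q]$ is cofinal in $\lambda$. Every element of $M$ has the form $\pi_Q(f)(\alpha)$, where $\dom(f)$ is an ordinal below $\theta^Q$.
\item[(M2)] For Woodin $\delta<\theta^Q$, the map $\pi_Q\upharpoonright(Q|\delta)$ is the canonical map into the direct limit of all iterates of $(Q|\delta,\Sigma_{Q|\delta})$.
\end{itemize}

Let $\Gamma$ be the collection of sets of reals that are projective in $\Sigma_{P|\delta}$ for some Woodin $\delta<\theta^P$. By Lemma~\ref{lem:local}, any $Q\in\FF$ in place of $P$ gives the same $\Gamma$.

Fix a set of ordinals $\bar Z\in P$ such that $P$ satisfies $V_{\theta^P+2}\subseteq L[\bar Z]$, and let $Z=\pi_P(\bar Z)$. Since $P$ is countable, we can also fix a filter $G\subseteq\KK^P$ that is generic over $P$. Let $G_Q$ and $G_M$ be the filters generated by $i_{PQ}[G]$ and $\pi_P[G]$, respectively. Set $F=\bigcup G_M$ and
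\[
N=L_\Omega(\Gamma,Z,F).
\]
Here the hierarchy starts from the transitive closure of $\{\Gamma,Z,F\}$. We call an element of $N$ \emph{definable} if it is definable in $N$ from $Z$, $F$, and ordinals.

\begin{thm}\label{thm:model}
The filter $G_M$ is generic over $M$, and the following hold.
\begin{enumerate}
\item The model $N$ satisfies $\ZF+\DC+\AD^++\AD_{\RR}$. Moreover, $\wp(\RR)^N=\Gamma$, $\Theta^N=\lambda$, and $\lambda$ is regular in $N$.
\item In $N$ there is no $\lambda$-sequence of distinct sets of reals.
\item Every definable subset of $\lambda^k$, for $k<\omega$, belongs to $M[G_M]$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We begin by lifting the whole system $\FF$.

\begin{claim}\label{cl:lift}
Each $G_Q$ is generic over $Q$, and $G_M$ is generic over $M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lift}]
The property that the image of a generic filter generates a generic filter is preserved by compositions and direct limits. By Lemma~\ref{lem:local}(1), it is enough to consider one ultrapower map $i\colon Q\to R$ by a short extender, whose critical point $\kappa$ is not a limit of Woodin cardinals. Let $H\subseteq\KK^Q$ be generic over $Q$.

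Since $I^Q\cap(\kappa+1)$ is bounded in $\kappa$, the poset $\KK^Q_{\le\kappa}$ belongs to $V_\kappa^Q$ and is fixed pointwise by $i$. Let $D\in R$ be dense open in $i(\KK^Q)$. Write $D=i(f)(a)$, where $f$ maps $[\kappa]^{|a|}$ to dense open sets. By Lemma~\ref{lem:reduce}, some $q\in H\cap\KK^Q_{>\kappa}$ reduces every value of $f$. Then $\{r\in\KK^Q_{\le\kappa}\mid r\cup i(q)\in D\}$ is dense. It lies in $V_\kappa^R=V_\kappa^Q$, so it contains some $r\in H$. Thus $r\cup q\in H$ and $i(r\cup q)\in D$.
\end{proof}

Write $Q^+=Q[G_Q]$ and $M^+=M[G_M]$, each with a predicate for its ground model. The maps $i_{QR}$ and $\pi_Q$ extend to commuting elementary embeddings of these structures. We use the same names for the extensions.

\begin{claim}\label{cl:genit}
Let $Q\in\FF$ and $\nu<\delta<\theta^Q$, with $\delta$ Woodin in $Q$. Let $g\subseteq\Col(\omega,\nu)$ be generic over $Q^+$ and let $x\in\RR$. Then there are an iterate $R$ of $Q$, by a tree based on $Q|\delta$ with critical points above $\nu$, and a filter $g'\subseteq\Col(\omega,i_{QR}(\delta))$ generic over $R^+$, such that $g,x\in R^+[g']$.
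\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:genit}]
Since $I^Q$ is bounded below $\delta$, the filter $h=(G_Q\cap\KK^Q_{\le\delta})\times g$ is generic for a poset in $Q|\nu'$, for some $\nu'$ between $\nu$ and $\delta$. Apply Theorem~\ref{thm:genit} above $\nu'$. We get $R$ and a filter $k\subseteq\Col(\omega,\delta')$, where $\delta'=i_{QR}(\delta)$, such that $x\in R[h][k]$.

We have $G_R\cap\KK^R_{\le\delta'}=G_Q\cap\KK^Q_{\le\delta}$. The factor $\KK^R_{>\delta'}$ adds no subsets of $\delta'$ to $R$. So $h\times k$ is generic over $R[G_R\cap\KK^R_{>\delta'}]$, and hence $g\times k$ is generic over $R^+$. Rearrange $g\times k$ as a generic filter $g'$ for $\Col(\omega,\delta')$.
\end{proof}

The next claim is the main step. It says that the countable models $Q^+$ compute the theory of $N$. Fix $\tau$ as in Theorem~\ref{thm:interpret} for $\theta^P$. In formulas evaluated in $Q^+$ or its generic extensions, we allow the parameters $G_Q$, $i_{PQ}(\tau)$, and $i_{PQ}(\bar Z)$ without displaying them.

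\begin{claim}\label{cl:capture}
The model $N$ satisfies $\ZF$, and $\lambda$ has uncountable cofinality in $N$. Moreover, for each formula $\varphi$ there is a formula $\varphi^*$ with the following property. Suppose $Q\in\FF$, $\varepsilon\le\delta<\theta^Q$ are Woodin in $Q$, $g\subseteq\Col(\omega,\delta)$ is generic over $Q^+$, $x\in\RR\cap Q^+[g]$, and $\vec a$ is a tuple of ordinals of $Q$. Then
\[
N\models\varphi\bigl(Z,F,\pi_Q(\vec a),\Sigma_{Q|\varepsilon},x\bigr)
\iff
Q^+[g]\models\varphi^*(\vec a,\varepsilon,x).
\]
If $\varphi$ does not mention its last two arguments, the right side can be replaced by $Q^+\models\varphi^*(\vec a)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:capture}]
Fix Woodin cardinals $\delta=\delta_0<\delta_1<\cdots$ of $Q$ that are cofinal in $\theta^Q$. Work in a generic extension of $V$ with an enumeration $(x_n\mid n<\omega)$ of $\RR^V$. Starting from $Q_0=Q$ and $g_0=g$, use Claim~\ref{cl:genit} to choose $Q_n\in\FF$ and $g_n\in V$ such that, with $\nu_n=i_{QQ_n}(\delta_n)$,
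\begin{itemize}
\item $g_n\subseteq\Col(\omega,\nu_n)$ is generic over $Q_n^+$,
\item $Q_{n+1}$ is a local iterate of $Q_n$ by a tree with critical points above $\nu_n$, and
\item $g_n,x_n\in Q_{n+1}^+[g_{n+1}]$.
\end{itemize}
Let $Q_\omega^+=Q_\omega[G_\omega]$ be the direct limit of the models $Q_n^+$. The maps $\pi_{Q_n}$ induce an elementary embedding $\pi\colon Q_\omega^+\to M^+$, so we may take $Q_\omega^+$ to be transitive. The image of $\theta^Q$ in $Q_\omega$ is $\theta^*=\sup_n\nu_n$. It is inaccessible in $Q_\omega^+$ by Lemma~\ref{lem:split}.

The map from $Q_n^+$ to $Q_\omega^+$ extends to an elementary embedding of $Q_n^+[g_n]$ into $Q_\omega^+[g_n]$, and these two models have the same reals. Thus $\RR^V$ is the increasing union of the sets $\RR\cap Q_\omega^+[g_n]$. By the usual factoring of the L\'evy collapse, there is $H\subseteq\Col(\omega,{<}\theta^*)$ generic over $Q_\omega^+[g]$ such that the reals of
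\[
D=Q_\omega^+[g][H]
\]
are exactly $\RR^V$. In particular, $\HC^D=\HC^V$. We now define $N$ inside $D$ in three steps, without using $g$ or $H$.

\emph{The strategies.} Let $\gamma<\theta^*$ be Woodin in $Q_\omega$. For all large $n$, we have $Q_\omega|\gamma=Q_n|\gamma$, and $\Sigma_{Q_n|\gamma}$ is a fixed strategy $\Lambda_\gamma$ by Lemma~\ref{lem:local}(3). Suppose $\gamma\le\mu<\theta^*$ and $h\in D$ is $\Col(\omega,\mu)$-generic over $Q_\omega$. Then $h\in V$, and $h$ is generic over $Q_n$ for all large $n$. By Theorem~\ref{thm:interpret} for such a $Q_n$, the image of $\tau$ in $Q_\omega$ computes from $h$ the restriction of $\Lambda_\gamma$ to $\HC^{Q_\omega[h]}$.

Every real of $D$ lies in some such $Q_\omega[h]$. Indeed, by the closure of the upper factor of $\KK^{Q_\omega}$, the reals of $Q_\omega^+[g_n]$ are added by $\KK^{Q_\omega}_{\le\nu_n}\times\Col(\omega,\nu_n)$. So the sequence of the strategies $\Lambda_\gamma$ is definable in $D$. Each $\Lambda_\gamma$ is in $\Gamma$, and $\Sigma_{Q|\delta_n}$ is projective in $\Lambda_{\nu_n}$. Hence $\Gamma$ is definable in $D$ as well. Note that $\Lambda_\varepsilon=\Sigma_{Q|\varepsilon}$.

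\emph{The direct limit.} By (M2), the map $\pi\upharpoonright(Q_\omega|\gamma)$ is the direct limit map of the pair $(Q_\omega|\gamma,\Lambda_\gamma)$. The model $D$ computes this map correctly, since $\HC^D=\HC^V$. So $\pi\upharpoonright(Q_\omega|\theta^*)$ is definable in $D$. By (M1), every element of $M$ has the form $\pi(f)(\alpha)$ with $f\in Q_\omega$ and $\dom(f)<\theta^*$. Hence $M$ is the ultrapower of $Q_\omega$ by the long extender derived from $\pi\upharpoonright(Q_\omega|\theta^*)$, and $\pi\upharpoonright Q_\omega$ is the ultrapower map. So $M$ and $\pi\upharpoonright Q_\omega$ are definable classes of $D$, and $D$ has height $\Omega$.

\emph{The model $N$.} The filter $G_M$ is generated by $\pi[G_\omega]$, and $Z$ is the value of $\pi$ at the image of $\bar Z$. Therefore $N=L(\Gamma,Z,F)^D$ is a definable inner model of $D$.

It follows that $N\models\ZF$. Since $\pi[\theta^*]$ is cofinal in $\lambda$ and $\theta^*=\omega_1^D$, the ordinal $\lambda$ has uncountable cofinality in $D$, and hence in $N$.

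The definitions above are the same for all $Q$. Let $\varphi^*(\vec a,\varepsilon,x)$ say that $\Col(\omega,{<}\theta)$ forces the following, where $\theta$ is the least measurable limit of Woodin cardinals of the ground premouse: the model given by these definitions satisfies $\varphi(Z,F,\pi(\vec a),\Lambda_\varepsilon,x)$. The required equivalence follows from the homogeneity of the collapse and the elementarity of the map $Q^+[g]\to Q_\omega^+[g]$, which fixes $\varepsilon$ and $x$. The last assertion also follows from homogeneity.
\end{proof}

We can now prove (3), taking $k=1$ for simplicity. Let $X=\{\xi<\lambda\mid N\models\varphi(Z,F,\vec\alpha,\xi)\}$. Choose $Q\in\FF$ and $\vec a$ with $\pi_Q(\vec a)=\vec\alpha$, and put
\[
\bar X=\{\xi<\theta^Q\mid Q^+\models\varphi^*(\vec a,\xi)\}\in Q^+.
\]
For every local iterate $R$ of $Q$ and every $\xi<\theta^R$, Claim~\ref{cl:capture} gives
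\[
\pi_R(\xi)\in X\iff R^+\models\varphi^*(i_{QR}(\vec a),\xi)\iff\xi\in i_{QR}(\bar X)\iff\pi_R(\xi)\in\pi_Q(\bar X).
\]
Every ordinal below $\lambda$ has the form $\pi_R(\xi)$. So $X=\pi_Q(\bar X)\in M^+$.

We turn to (1) and (2). The set $N$ belongs to $V$ and contains all the reals. So $N\models\AD^+$ by Theorem~\ref{thm:ADplus}(1).

\begin{claim}\label{cl:theta}
There is no cofinal map from $\RR$ to $\lambda$ in $N$. Moreover, $\Theta^N=\lambda$ and $\wp(\RR)^N=\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:theta}]
Since $P$ is countable, (M1) shows that $\lambda$ has cofinality $\omega$ in $V$. Suppose $f\colon\RR\to\lambda$ is cofinal and belongs to $N$. By countable choice for reals in $V$, there are reals $y_n$ with $\sup_nf(y_n)=\lambda$. The sequence $(y_n\mid n<\omega)$ is coded by a real, so it is in $N$. This contradicts Claim~\ref{cl:capture}.

By (M2), for each Woodin $\delta<\theta^P$ there is a prewellordering of length $\pi_P(\delta)$ that is projective in $\Sigma_{P|\delta}$. Hence $\Theta^N=\lambda$. If $N$ had a set of reals outside $\Gamma$, then by Wadge's Lemma it would have a surjection from $\RR$ onto $\Gamma$. Taking lengths of prewellorderings would give a cofinal map from $\RR$ to $\lambda$.
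\end{proof}

By Claim~\ref{cl:theta}, $\lambda$ is regular in $N$, and every element of $N$ is definable in $N$ from $Z$, $F$, ordinals, and one set of reals. For $0<\alpha<\lambda$, let $\Gamma_\alpha$ be the collection of sets of reals of Wadge rank less than $\alpha$. It is a surjective image of $\RR$ in $N$.

Solovay's argument \cite{Solovay} now gives $\DC$ in $N$. By minimizing ordinal parameters, it is enough to find a branch through a nonempty tree $T$ on $\Gamma$ without terminal nodes. By Claim~\ref{cl:theta}, there is $\alpha<\lambda$ such that the restriction of $T$ to $\Gamma_\alpha$ has no terminal nodes. Then $\DC_{\RR}$ gives a branch.

To prove (2), suppose that $(B_\xi\mid\xi<\lambda)\in N$ is a sequence of distinct sets of reals. Choose $Q\in\FF$, a Woodin cardinal $\varepsilon<\theta^Q$, a real $x$, and $\vec a$ such that the sequence is definable in $N$ from $Z$, $F$, $\pi_Q(\vec a)$, $\Sigma_{Q|\varepsilon}$, and $x$. It is not contained in any $\Gamma_\alpha$. So for $\beta<\theta^Q$ we may let $C_\beta$ be the first $B_\xi$ of Wadge rank at least $\pi_Q(\beta)$. Take $\varphi$ such that
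\[
y\in C_\beta\iff N\models\varphi\bigl(Z,F,\pi_Q(\vec a,\beta),\Sigma_{Q|\varepsilon},x\oplus y\bigr).
\]
Let $\delta$ be the least Woodin cardinal of $Q$ above $\varepsilon$. By Claims~\ref{cl:genit} and~\ref{cl:capture} and Lemma~\ref{lem:local}(3), we have $y\in C_\beta$ if and only if there are
\begin{itemize}
\item an iterate $R$ of $Q$ by a tree based on $Q|\delta$ with critical points above $\varepsilon$, and
\item a filter $g\subseteq\Col(\omega,i_{QR}(\delta))$ generic over $R^+$, with $x\oplus y\in R^+[g]$,
\end{itemize}
such that $R^+[g]\models\varphi^*(i_{QR}(\vec a,\beta),\varepsilon,x\oplus y)$. Since $Q^+$ is coded by a real, every $C_\beta$ is projective in the single set $\Sigma_{Q|\delta}$. The sets projective in $\Sigma_{Q|\delta}$ form a surjective image of $\RR$ in $N$. But by (M1), the Wadge ranks of the sets $C_\beta$ are cofinal in $\lambda$. This contradicts Claim~\ref{cl:theta}, and proves (2).

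Finally, suppose $\AD_{\RR}$ fails in $N$. By Theorem~\ref{thm:ADplus}(2), the model $L(\wp(\RR))^N$ has the form $L(T,\RR)$. In such a model, for each $0<\alpha<\Theta$ there is a prewellordering of length $\alpha$ that is ordinal definable from $T$. Choosing the least one for each $\alpha$ contradicts (2). Theorem~\ref{thm:model} is proved.
\end{proof}

\section{On normal measures on $\Theta$}\label{sec:measures}

We keep the notation of Section~\ref{sec:model}. Our goal in this section is the pair of theorems below.

\begin{thm}\label{thm:main}
Assume (H). Then there is a transitive model $N\supseteq\RR$ of $\ZF+\DC+\AD^++\AD_{\RR}+{}$``$\Theta$ is regular'' in which there is a sequence $(W_\eta\mid\eta<\Theta)$ with the following properties.
\begin{enumerate}
\item The $W_\eta$ are distinct normal $\RR$-complete measures on $\Theta$, and they concentrate on ordinals of cofinality $\omega$.
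\item For all $\xi,\eta<\Theta$, the pairs $(W_\xi,W_\eta)$ and $(W_\eta,W_\xi)$ satisfy the same formulas with ordinal parameters.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:orders}
In the model $N$, the measures $W_\eta$ are pairwise incomparable in the Lipschitz order, they all have the same Ketonen rank, and none of them is ordinal definable. In particular, Ultrafilter Determinacy and $\UA$ fail, and a level of the Ketonen order on $\Theta$ has at least $\Theta$ elements.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the model of Theorem~\ref{thm:model}. Fix a normal measure $\bar U$ on $\theta^P$ in $P$, and put $U=\pi_P(\bar U)$ and $J=\pi_P(I^P)=\dom(F)$. By the choice of $Z$, the measure $U$ and all subsets of $\lambda$ in $M$ belong to $L_\Omega[Z]$. For $\eta<\lambda$, let $S_\eta=F^{-1}\{\eta\}$ and
\[
W_\eta=\{X\in\wp(\lambda)^N\mid B\cap S_\eta\subseteq X\text{ for some }B\in U\}.
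\]
The sequence $(W_\eta\mid\eta<\lambda)$ is in $N$. By Lemma~\ref{lem:split} in $M$, the sets $B\cap S_\eta$ generate a normal measure $U_\eta$ in $M^+$. So each $W_\eta$ is a proper filter containing the final segments of $\lambda$. These filters are distinct, because the sets $S_\eta$ are disjoint.

\begin{claim}\label{cl:normal}
Let $\eta<\lambda$, and let $(f_x\mid x\in\RR)\in N$ be a family of regressive functions on $J$. Then there is a set in $W_\eta$ on which every $f_x$ is constant.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:normal}]
Fix a definition of the family in $N$ from $Z$, $F$, ordinals, and a set $A\in\Gamma_\beta$. Let $A$ vary over those elements of $\Gamma_\beta$ for which the definition yields an $\RR$-indexed family of regressive functions on $J$. Let $Y$ be the set of all functions that occur in these families. Then $Y$ is definable, it contains every $f_x$, and it is a surjective image of $\RR$ in $N$.

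For $\alpha\in J$, define a prewellordering of $Y$ by
\[
f\preceq_\alpha f'\iff f(\alpha)\le f'(\alpha).
\]
Relations on $Y$ are coded by sets of reals. So by Theorem~\ref{thm:model}(2), there are fewer than $\lambda$ distinct relations $\preceq_\alpha$. The equivalence relation $\{(\alpha,\alpha')\mid{\preceq_\alpha}={\preceq_{\alpha'}}\}$ is definable, so it is in $M^+$ by Theorem~\ref{thm:model}(3). Therefore one of its classes $X$ belongs to $U_\eta$. The set $X$ is definable from its least element.

Let $\preceq$ be the common value of $\preceq_\alpha$ for $\alpha\in X$, and let $\rho<\lambda$ be its length. For $f\in Y$, the restriction $f\upharpoonright X$ depends only on the $\preceq$-rank $\zeta$ of $f$. Call it $h_\zeta$. The sequence $(h_\zeta\mid\zeta<\rho)$ is definable, so it is in $M^+$. There $U_\eta$ is normal and $\lambda$-complete. Hence there is $B\in U$ such that $B\cap S_\eta\subseteq X$ and every $h_\zeta$ is constant on $B\cap S_\eta$. Then every $f_x$ is constant on $B\cap S_\eta$.
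\end{proof}

Claim~\ref{cl:normal} shows that $W_\eta$ is normal in $N$. Applied to characteristic functions, it shows that $W_\eta$ is an $\RR$-complete ultrafilter in $N$.

Each $\alpha\in J$ has the form $\pi_Q(\bar\alpha)$ with $\bar\alpha\in I^Q$. By Lemma~\ref{lem:local}(1), the map $\pi_Q$ is continuous at $\bar\alpha$. So $\alpha$ has cofinality $\omega$ in $V$. Since $\alpha<\Theta^N$, a cofinal $\omega$-sequence in $\alpha$ is coded by a real relative to a prewellordering in $N$. Hence $\alpha$ has cofinality $\omega$ in $N$. As $J\in W_\eta$, this proves (1).

For (2), suppose that $N\models\psi(W_\xi,W_\eta,\vec\alpha)$, where $\xi\ne\eta$ and $\vec\alpha$ is a tuple of ordinals. Since $U$ is definable from $Z$ and an ordinal $\upsilon$, we can rewrite this as
\[
N\models\varphi(Z,F,\upsilon,\xi,\eta,\vec\alpha),
\]
where $\varphi$ spells out the definitions of the two measures. Choose $Q\in\FF$ and $\vec a$ with $\pi_Q(\vec a)=(\upsilon,\xi,\eta,\vec\alpha)$, and let $\bar\xi$ and $\bar\eta$ be the preimages of $\xi$ and $\eta$. By Claim~\ref{cl:capture}, we have $Q[G_Q]\models\varphi^*(\vec a)$. Let $p\in G_Q$ force this over $Q$, where the parameter $G_Q$ is represented by the canonical name for the generic filter. Put
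\[
E=\{\alpha\in I^Q\setminus\dom(p)\mid\alpha>\max(\bar\xi,\bar\eta)\}.
\]
Since $\dom(p)$ is nonstationary in $Q$, we have $\pi_Q(E)\in U$.

Let $\sigma\in Q$ be the automorphism of $\KK^Q$ that exchanges the values $\bar\xi$ and $\bar\eta$ at every coordinate in $E$. It fixes $p$. So $G'=\sigma[G_Q]$ is a generic filter containing $p$, and $\varphi^*(\vec a)$ holds in $Q[G']$ with the parameter $G'$.

Now repeat the construction of Section~\ref{sec:model} with $(Q,\Sigma_Q)$, $G'$, $i_{PQ}(\bar Z)$, and $i_{PQ}(\tau)$ in place of $(P,\Sigma)$, $G$, $\bar Z$, and $\tau$. It yields the same $M$, $\Gamma$, and $Z$. The new filter over $M$ is $\pi_Q(\sigma)[G_M]$. So the new function $F'$ is obtained from $F$ by exchanging the values $\xi$ and $\eta$ on $\pi_Q(E)$.

Since $\pi_Q(E)\in L_\Omega[Z]$, we have $L_\Omega(\Gamma,Z,F')=N$. Since $\pi_Q(E)\in U$, the measures defined from $F'$ satisfy $W'_\xi=W_\eta$ and $W'_\eta=W_\xi$. Claim~\ref{cl:capture} for the new construction gives $N\models\varphi(Z,F',\upsilon,\xi,\eta,\vec\alpha)$. This says that $N\models\psi(W_\eta,W_\xi,\vec\alpha)$, and Theorem~\ref{thm:main} follows.
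\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Work in $N$, and let $\xi\ne\eta$. If $W_\xi<_LW_\eta$, then $W_\eta<_LW_\xi$ by Theorem~\ref{thm:main}(2). This contradicts Lemma~\ref{lem:orders}. So the two measures are incomparable in $<_L$, and therefore also in $<_k$.

By Theorem~\ref{thm:main}(2), $W_\xi$ and $W_\eta$ satisfy the same formulas with ordinal parameters. Hence they have the same Ketonen rank. Since they are distinct, neither is ordinal definable.
\end{proof}

\section{On normal fine measures}\label{sec:supercompact}

We finally transfer the measures $W_\eta$ to spaces of countable sets.

\begin{thm}\label{thm:supercompact}
In the model $N$, each of $\wp_{\omega_1}(\wp(\RR))$ and $\wp_{\omega_1}(\Theta)$ carries at least $\Theta$ many normal fine measures.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:supercompact}]
Work in $N$. By Theorem~\ref{thm:Solovay}, fix a normal fine measure $\nu$ on $\wp_{\omega_1}(\RR)$. Let $0<\alpha<\Theta$ and let $e\colon\RR\to\Gamma_\alpha$ be a surjection. The map $s\mapsto e[s]$ pushes $\nu$ forward to a normal fine measure $\nu_\alpha$ on $\wp_{\omega_1}(\Gamma_\alpha)$. For any other surjection $e'$, fineness and normality give $e[s]=e'[s]$ for $\nu$-almost all $s$. So $\nu_\alpha$ does not depend on $e$, and we can define
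\[
\mathcal X\in\mu_\eta\iff\{\alpha\mid\mathcal X\cap\wp_{\omega_1}(\Gamma_\alpha)\in\nu_\alpha\}\in W_\eta
\]
for $\mathcal X\subseteq\wp_{\omega_1}(\wp(\RR))$. Each $\mu_\eta$ is a fine measure.

To check normality, suppose $\mathcal X_A\in\mu_\eta$ for each $A\subseteq\RR$, and let $X_A\in W_\eta$ be the corresponding set of ordinals. By $\RR$-completeness, $Y_\beta=\bigcap_{A\in\Gamma_\beta}X_A$ is in $W_\eta$ for $0<\beta<\Theta$. By normality, $W_\eta$-almost every $\alpha$ is a limit ordinal that belongs to $Y_\beta$ for all $0<\beta<\alpha$. For such $\alpha$, every $\mathcal X_A$ with $A\in\Gamma_\alpha$ has $\nu_\alpha$-measure one, and hence so does their diagonal intersection. Thus the diagonal intersection of all the sets $\mathcal X_A$ is in $\mu_\eta$.

For a countable $s\subseteq\wp(\RR)$, let $w(s)$ be the set of Wadge ranks of its members. Then $w$ pushes $\mu_\eta$ forward to a normal fine measure $\mu'_\eta$ on $\wp_{\omega_1}(\Theta)$. If $\alpha$ has cofinality $\omega$, then $\sup w(s)=\alpha$ for $\nu_\alpha$-almost all $s$. Since $W_\eta$ concentrates on such $\alpha$, the supremum map pushes $\mu'_\eta$ forward to $W_\eta$. So the measures $\mu'_\eta$ are distinct, and therefore so are the measures $\mu_\eta$.
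\end{proof}

\section{Questions}

Two problems are left open by these results. First, the function $F$ is unbounded in $\Theta$, and our method gives no control over bounded subsets of $\Theta$.

\begin{ques}
Does $\ZF+\DC+\AD$ alone imply that the Ketonen order is linear on every ordinal below $\Theta$?
\end{ques}

Second, Theorem~\ref{thm:supercompact} shows that $\omega_1$ is $\wp(\RR)$-supercompact in $N$. In the Nairian models of \cite{GS}, $\omega_1$ is fully supercompact and $\UA$ holds.

\begin{ques}
Assume $\ZF+\DC+\AD_{\RR}$ and that $\omega_1$ is supercompact. Can $\Theta$ carry two normal measures concentrating on ordinals of cofinality $\omega$?
\end{ques}

\end{document}
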